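\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}
\newcommand{\Ge}{\Gamma_\epsilon}
\newcommand{\Gs}{\Gamma_{\rm sph}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oD}{\overline{D}}
\newcommand{\od}{\overline{\delta}{}'}

\begin{document}

\title{\bf Maximal Baryon Asymmetry from a Rotating Sneutrino Phase
in a Left-Right Supersymmetric Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The baryon asymmetry created when the phase of a sneutrino VEV turns through
an angle $\alpha$ in the electroweak bubble wall is calculated in the
diffusion approximation, to all orders in the lepton-higgsino mass insertion.
Its least upper bound over all wall shapes and all profiles of Higgs number
relaxation is found in closed form. For typical transport coefficients, a
monotonic rotation and any wall velocity,
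$|n_B/s|\le 2.4\times10^{-8}\,|\alpha|\,(0.84+19\sqrt{\Ge/T})$, where $\Ge$ is
the lepton number relaxation rate. The square root law is optimal. A weaker
bound, independent of the lepton and Higgs relaxation rates, is also proved.
The angle $\alpha$ is calculated for complex couplings, and the observed
asymmetry is turned into an upper limit on the mass scale of the right-handed
sector.
\end{abstract}
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

The baryon asymmetry of the universe may have been created by sphaleron
transitions in front of the bubble walls of a first order electroweak (EW)
phase transition \cite{krs,rev}. The Standard Model has no such transition at
the measured Higgs mass \cite{klrs}. New fields are therefore needed, and they
must also provide CP-violation that acts while the wall passes.

A candidate is offered by the supersymmetric left-right model (SUSYLR), with
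gauge group $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. In its minimal form,
parity breaking is accompanied at tree level by a large VEV of a right-handed
sneutrino \cite{kuchi}, which mixes leptons with higgsinos. Multam\"aki and
Vilja \cite{mv}, building on \cite{mv2}, pointed out that the phase of this VEV
may change by an angle $\alpha$ across the wall, and they estimated
$n_B/s\sim0.7\times10^{-8}\,\alpha$. They worked at the lowest orders in the
mixing and suggested that further mass insertions might raise the result. The
angle was found only for real couplings.

Two difficulties stand in the way of using this estimate today. It was scaled
from the higgsino calculation of \cite{cqrvw}, whose coefficient vanishes when
all squarks are heavy because of the strong sphalerons \cite{gs}. Furthermore,
the insertion method has been criticized \cite{kainu}, and a resummation was
found to cancel its leading source \cite{pvw}. Recent work has reexamined this
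cancellation \cite{endo} and has computed the resummed local currents
\cite{ning}. The diffusion equations can be solved semi-analytically once
stepwise rates have been chosen \cite{analytic}. None of these results tells how
large the final asymmetry can be when the wall shape and the rates are unknown.

In the present paper this question is answered for the sneutrino mechanism. We
solve the coupled lepton and Higgs equations without expanding in the mixing,
find the exact supremum of the asymmetry, and determine $\alpha$. The starting
point is known. The bias of a reaction by a moving phase is the idea of
spontaneous baryogenesis \cite{spont}. Its enhancement by diffusion was found in
\cite{ckn,jpt}, which are the closest earlier transport calculations, and the
efficiency of leptons as carriers was noted in \cite{lept}. To our knowledge the
solution (\ref{pinned}), the bounds (\ref{main}) and (\ref{general}), and the
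results (\ref{alpha}) and (\ref{scale}) are new.

We use the model of \cite{mv} with one generation of right-handed sneutrinos.
The terms of the superpotential that are needed are
\begin{equation}
W=h_\chi L^T\tau_2\chi\tau_2L^c+ifL^{cT}\tau_2\Delta^cL^c
+M\,{\rm tr}(\Delta^c\overline{\Delta}{}^c)+\dots,
\end{equation}
where $\chi$ is a bidoublet and $\Delta^c,\overline{\Delta}{}^c$ are $SU(2)_R$
triplets. The neutral VEVs of $\tilde L^c$, $\Delta^c$ and
$\overline{\Delta}{}^c$ are denoted by $l'$, $\delta'$ and $\od$. The first term
gives a mass term between one lepton doublet $\ell$ and a higgsino doublet,
\begin{equation}\label{mix}
\mathcal{L}=-\epsilon\,\ell\tilde H+{\rm h.c.},\qquad
\epsilon=h_\chi l'=|\epsilon|e^{i\theta}.
\end{equation}
As in \cite{mv}, $|\epsilon|$ is constant, (\ref{mix}) is the only
non-anomalous lepton number violation kept in the plasma, and the charged lepton
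Yukawa couplings are neglected. Sfermions are taken to be heavy. The wall moves
with a velocity $v_w\ll1$ towards the symmetric phase $z>0$. The phase changes
in a finite part of the region $z\le0$, from $\theta=0$ in front of the wall to
$\theta=\alpha$ behind it.

Following \cite{cqrvw,hn}, we take the top Yukawa, strong sphaleron and
higgsino interactions to be fast, and we neglect Debye screening. The Higgs and
quark densities are then fixed by one chemical potential $\mu_H$, and the quarks
do not bias the weak sphalerons \cite{gs}. The leptons do, so we keep $\mu_\ell$
as a second variable. The two charge densities are $k_i\mu_iT^2/6$, with
statistical factors $k_\ell,k_H$ and diffusion constants $D_\ell>\oD$.

The source can now be fixed by symmetry. We assume, as any diffusion treatment
must, that these charges relax more slowly than the particle momenta. To first
order in the chemical potentials and in gradients, (\ref{mix}) creates lepton
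number and Higgs charge at the common rate
$-c_1\mu_\ell-c_2\mu_H+c_3\dot\theta$. A term linear in $\nabla\theta$ is
excluded by isotropy. The coupling conserves the difference of the two charges,
so the rate vanishes for $\mu_\ell=-\mu_H$ and $\dot\theta=0$. Hence $c_2=c_1$.
For constant $\dot\theta$, the rephasing $\ell\to e^{-i\theta}\ell$ gives the
time independent Hamiltonian $\mathcal{H}-\dot\theta N_\ell$, where $N_\ell$ is
the lepton number. Its thermal state is stationary and has $\mu_\ell=\dot\theta$,
$\mu_H=0$. Hence $c_3=c_1$, and the rate is
\begin{equation}\label{rate}
-\frac{k_\ell T^2}{6}\,\Ge\,(\mu_\ell+\mu_H-\dot\theta).
\end{equation}
This is the usual bias of spontaneous baryogenesis \cite{spont}. No expansion in
$\epsilon$ was made, and $\Ge>0$ is the full relaxation rate, which is of order
$|\epsilon|^2$ for small mixing. We treat it as a parameter and for now take it
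to be the same in both phases.

Eq.~(\ref{rate}) does not conflict with the cancellation in \cite{pvw,ning}.
There the mass term cancels against the collision term in the current of a single
field coupled to a bath. Here the charge is the total lepton number, which the
other collisions conserve.

Writing $x=\mu_\ell$, $y=-\mu_H$ and $b=\dot\theta=-v_w\theta'$, the stationary
diffusion equations are
\begin{equation}\label{diff}
\begin{aligned}
x''+ax'&=q_\ell^2\,(x-y-b),\\
y''+cy'&=-q_H^2\,(x-y-b)+\omega(z)\,y,
\end{aligned}
\end{equation}
where
\begin{equation}
a=\frac{v_w}{D_\ell}<c=\frac{v_w}{\oD},\qquad
q_\ell^2=\frac{\Ge}{D_\ell},\qquad q_H^2=rq_\ell^2,\qquad
r=\frac{k_\ell D_\ell}{k_H\oD}.
\end{equation}
Here $\oD\omega(z)$ is the rate at which the Higgs VEV relaxes the Higgs charge.
We allow $\omega$ to be any bounded, piecewise continuous, non-negative function.
The solution is bounded and vanishes as $z\to+\infty$.

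The baryon density follows from the standard equation \cite{cjk,lcr}
\begin{equation}\label{bar}
D_qn_B''+v_wn_B'=\Theta(z)\Big(\frac{3\Gs}{2T}\,x+\cR\,n_B\Big),\qquad
\cR=\frac{45\Gs}{4T^3},
\end{equation}
where $\Gs$ is the Chern-Simons diffusion rate per unit volume and $\cR$
describes the washout. Let $\nu>0$ solve $D_q\nu^2+v_w\nu=\cR$ and put
$\bar v=v_w+D_q\nu$, so that $\nu\bar v=\cR$. For $z<0$ the density $n_B$ is
constant. Multiplying (\ref{bar}) by $e^{-\nu z}$ and integrating over $z>0$, we
find this constant to be $-(3\Gs/2T\bar v)\int_0^\infty xe^{-\nu z}dz$. By
linearity,
\begin{equation}\label{nb}
n_B=\frac{3\Gs}{2T}\int_{-\infty}^0dz_0\,\theta'(z_0)F(z_0),\qquad
F(z_0)=\frac{v_w}{\bar v}\int_0^\infty dz\,x(z;z_0)\,e^{-\nu z},
\end{equation}
where $x(z;z_0)$ solves (\ref{diff}) with $b=\delta(z-z_0)$. The problem is thus
to find the dimensionless efficiency $F$.

Consider first $\omega=0$ and $b=\delta(z)$. Define
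\begin{equation}
q^2=q_\ell^2+q_H^2,\qquad \bar a=\frac{q_\ell^2c+q_H^2a}{q^2}\in(a,c),
\end{equation}
and
\begin{equation}
P(\lambda)=\lambda(\lambda-a)(\lambda-c)-q^2(\lambda-\bar a),\qquad
u(\lambda)=\big(q_\ell^2(c-\lambda),\ q_H^2(\lambda-a)\big).
\end{equation}
The cubic $P$ is positive at $0$ and $a$, and negative at $\bar a$ and $c$. Its
roots $-\lambda_-,\lambda_0,\lambda_1$ are therefore real, and
\begin{equation}\label{roots}
\begin{gathered}
-\lambda_-<0<a<\lambda_0<\bar a<c<\lambda_1,\\
\lambda_0+\lambda_1-\lambda_-=a+c,\qquad
\lambda_-\lambda_0\lambda_1=q^2\bar a.
\end{gathered}
\end{equation}
The homogeneous solutions of (\ref{diff}) are the constant $(1,1)$ and
$u(\lambda)e^{-\lambda z}$ at these roots. Substitution shows that the transform
$\int(x,y)e^{\lambda z}dz$ of the solution with the source is
$u(\lambda)/P(\lambda)$. Inverting it, we obtain
\begin{equation}\label{free}
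(x_f,y_f)=
\begin{cases}
\dfrac{u(-\lambda_-)\,e^{\lambda_-z}}
{(\lambda_-+\lambda_0)(\lambda_-+\lambda_1)}, & z<0,\\[3mm]
\dfrac{1}{\lambda_1-\lambda_0}\Big[
\dfrac{u(\lambda_0)\,e^{-\lambda_0z}}{\lambda_0+\lambda_-}
-\dfrac{u(\lambda_1)\,e^{-\lambda_1z}}{\lambda_1+\lambda_-}\Big], & z>0.
\end{cases}
\end{equation}
By (\ref{roots}) the $\lambda_0$ term has the signs $(+,+)$, and each of the
other two terms has the signs $(+,-)$. Thus $x_f>0$, and the transform at
$\lambda=0$ gives
\begin{equation}\label{sum}
\int_{-\infty}^\infty x_f\,dz=\frac{k_H}{k_H+k_\ell}.
\end{equation}
Let $y_0=-y_f(0)$. The same signs show that $y_f\ge-y_0$ for $z<0$ and
$y_f\ge-y_0e^{-\lambda_1z}$ for $z>0$. Since $a<\lambda_0$ and
$\lambda_-\lambda_1>q^2$,
\begin{equation}\label{y0}
y_0=\frac{q_H^2(\lambda_-+a)}{(\lambda_-+\lambda_0)(\lambda_-+\lambda_1)}
\le\frac{q_H^2}{\lambda_-+\lambda_1}\le\frac{q_H^2}{2q}.
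\end{equation}

To treat a general $\omega$ we use the maximum principle for weakly coupled
equations \cite{pw}. Call a pair of continuous, piecewise smooth functions an
upper solution if it is bounded below, vanishes at $+\infty$, and satisfies
(\ref{diff}) with $\le$ in place of $=$. Kinks are counted as $\delta$-functions
in the second derivatives. A lower solution is bounded above and satisfies the
opposite inequalities.

An upper solution lies above the true one in both components. To see this, let
$(X,Y)$ be their difference with $\eta e^{-az/2}$, $\eta>0$, added to each
component. Then
\begin{equation}
X''+aX'<q_\ell^2(X-Y),\qquad Y''+cY'<q_H^2(Y-X)+\omega Y.
\end{equation}
Both functions grow at $-\infty$ and vanish at $+\infty$. If either were negative
somewhere, $\min(X,Y)$ would have a negative minimum at a finite point. This
point cannot be a kink, because all kinks are concave. For the component that
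attains the minimum, the left side would be non-negative there and the right side
non-positive, which is a contradiction. Letting $\eta\to0$ proves the claim, and
lower solutions are treated in the same way.

The unknown function enters (\ref{diff}) only through $\omega y$. An upper
solution for $\omega=0$ that has $y\ge0$ is therefore an upper solution for every
$\omega$, and the same holds for a lower solution that has $y\le0$. We shall use
three such pairs. Each is written for a source at the origin and can be
translated to $z_0$.

First, subtract from (\ref{free}) its $\lambda_0$ term, continued to all $z$.
The result has $y\le0$ and is a lower solution. Its first component is positive
in front of the source, so that $F>0$.

Second, let $\psi=\min(1,e^{-az})$. It satisfies $\psi''+a\psi'\le0$ and
$\psi''+c\psi'\le0$, and $y_f+y_0\psi\ge0$. Hence
$(x_f+y_0\psi,\ y_f+y_0\psi)$ is an upper solution. Using (\ref{sum}) and
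$\bar v(\nu+a)\ge\cR+v_w^2/D_\ell$, we obtain for all $z_0\le0$
\begin{equation}\label{simple}
F\le\frac{k_H}{k_H+k_\ell}+\frac{y_0\,v_w}{\cR+v_w^2/D_\ell}
\le\frac{k_H}{k_H+k_\ell}+\frac{q_H^2}{4q}\sqrt{\frac{D_\ell}{\cR}}.
\end{equation}

The third pair gives the optimal bound. It describes a plasma in which the Higgs
charge is absorbed at the point where it is created, so that $y(0)=0$:
\begin{equation}\label{star}
(x_*,y_*)=
\begin{cases}
C_-\Big[(1,1)+\dfrac{u(-\lambda_-)\,e^{\lambda_-z}}{q_H^2(\lambda_-+a)}\Big],
& z<0,\\[3mm]
C_+\Big[\dfrac{u(\lambda_0)\,e^{-\lambda_0z}}{\lambda_0-a}
-\dfrac{u(\lambda_1)\,e^{-\lambda_1z}}{\lambda_1-a}\Big], & z>0.
\end{cases}
\end{equation}
The constants are fixed by requiring $x_*$ to be continuous and $x_*'$ to jump by
$-q_\ell^2$. On both sides of the origin the first equation of (\ref{diff}) reads
$x_*''+ax_*'=q_\ell^2x_*$. On the left $x_*''=\lambda_-x_*'$, and on the right
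$x_*''=-(\lambda_0+\lambda_1)x_*'-\lambda_0\lambda_1x_*$. Thus
\begin{equation}\label{slopes}
\frac{x_*'(0^-)}{x_*(0)}=\sigma\equiv\frac{q_\ell^2}{\lambda_-+a},\qquad
\frac{x_*'(0^+)}{x_*(0)}=-\frac{q_\ell^2+\lambda_0\lambda_1}{c+\lambda_-}
=-(a+\sigma).
\end{equation}
In the last step we used
$P(a)=(a+\lambda_-)[\lambda_0\lambda_1-a(c+\lambda_-)]=q_\ell^2(c-a)$. The jump
condition gives $x_*(0)=q_\ell^2/(a+2\sigma)$. It follows that $C_\pm>0$ and
$y_*\ge0$, and that for $z>0$ the function $x_*$ is a sum of two positive
decreasing exponentials.

It remains to check the second equation at the origin, where an upper solution
must have a jump $[y']\le q_H^2$. The flux
\begin{equation}
\frac{x_*'+ax_*}{q_\ell^2}+\frac{y_*'+cy_*}{q_H^2}
\end{equation}
is constant on each half-line. It vanishes on the right and equals
$C_-(a/q_\ell^2+c/q_H^2)>0$ on the left. Its jump $-1+[y_*']/q_H^2$ is therefore
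negative, as required. We conclude that $x(z;z_0)\le x_*(z-z_0)\le x_*(z)$ for
$z\ge0\ge z_0$ and every $\omega$. The integral of $x_*e^{-\nu z}$ follows from
(\ref{slopes}), and so $F\le F_*$, where
\begin{equation}\label{Fstar}
F_*=\frac{v_w}{\bar v}\,\frac{q_\ell^2}{a+2\sigma}\,
\frac{\nu+c+\lambda_--\sigma}{(\nu+\lambda_0)(\nu+\lambda_1)}.
\end{equation}

This bound cannot be lowered. Take $z_0=0$ and let $\omega$ be a narrow layer
just behind the origin, $\omega\to\Omega\,\delta(z)$. The condition on the kink is
then $[y']=q_H^2+\Omega y(0)$. It is satisfied by
$(1-t)(x_f,y_f)+t(x_*,y_*)$ with
$t=\Omega y_0/(\Omega y_0+q_H^2-[y_*'])$, and $t\to1$ as $\Omega\to\infty$. Hence
$F_*$ is the supremum of $F$, and in particular it obeys (\ref{simple}). We also
have $x_*\le(q_\ell^2/a)e^{-az}$ for $z>0$. Collecting these results, we arrive at
\begin{equation}\label{main}
\begin{gathered}
\sup_{\theta,\,\omega}\ \frac{|n_B|}{\int|\theta'|\,dz}=\frac{3\Gs}{2T}\,F_*,\\
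F_*\le\min\Big\{\frac{\Ge}{\cR+v_w\bar v/D_\ell},\ \
\frac{k_H}{k_H+k_\ell}+\frac{r}{4\sqrt{1+r}}\sqrt{\frac{\Ge}{\cR}}\Big\}.
\end{gathered}
\end{equation}
For a monotonic rotation $\int|\theta'|dz=|\alpha|$, and the sign of $n_B$ is
fixed by that of $\alpha$.

The first entry of the minimum is the thin wall result at lowest order in $\Ge$.
This settles the question raised in \cite{mv}: at a given relaxation rate, the
higher insertions taken together never raise the asymmetry above this value. The
reason is that the coupling which creates the lepton asymmetry also destroys it.

The second entry holds for all velocities. Since $\cR\propto\Gs$, it says that for
fast relaxation the asymmetry grows at most as the geometric mean
$\sqrt{\Ge\Gs}$. This law is attained. For $q\gg c,\nu$ we have
$\lambda_-,\lambda_1\to q$, $\lambda_0\to\bar a$ and $\sigma\to q_\ell^2/q$, so
that
\begin{equation}
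F_*\to\frac{q_H^2}{2q}\,\frac{v_w}{\cR+v_w\bar v/D_t},\qquad
D_t=\frac{v_w}{\bar a}=\frac{k_\ell D_\ell+k_H\oD}{k_\ell+k_H}.
\end{equation}
For $D_q\ll D_t$ and $v_w=\sqrt{\cR D_t}$, this is the last term of
(\ref{simple}) with $D_\ell$ replaced by $D_t$.

An ordinary wall can come close to the supremum. Suppose that the Higgs charge
relaxes rapidly everywhere in the broken phase and is conserved in the symmetric
phase. Then $y=0$ for $z\le0$, the solution in front of the wall is proportional
to (\ref{star}), and $x'(0)=-(a+\sigma)x(0)$. We multiply the first equation of
(\ref{diff}) by $e^{\lambda_+z}$, where
$\lambda_+=\frac12(a+\sqrt{a^2+4q_\ell^2})$, and integrate over $z<0$. This gives
$(\sigma+\lambda_+)x(0)=q_\ell^2\int be^{\lambda_+z}dz$. For any wall shape and
any $\Ge$ we thus have
\begin{equation}\label{pinned}
n_B=\frac{3\Gs}{2T}\,F_*\,\frac{a+2\sigma}{\sigma+\lambda_+}
\int_{-\infty}^0dz\,\theta'(z)\,e^{\lambda_+z}.
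\end{equation}

So far $\Ge$ has been constant and only two charges have been followed. A weaker
bound survives without these restrictions. Consider any finite number of species
that exchange charge in pairs or lose it, with arbitrary position dependent rates
$\gamma_{ij}=\gamma_{ji}\ge0$ and $\gamma_i\ge0$:
\begin{equation}\label{net}
k_iD_i(\mu_i'-E_i)'+v_wk_i\mu_i'
=\sum_j\gamma_{ij}(z)(\mu_i-\mu_j)+\gamma_i(z)\mu_i.
\end{equation}
The driving fields $E_i$ are confined to the wall. The $\mu_i$ vanish at $+\infty$
and tend to constants, with vanishing slopes, at $-\infty$. Eqs.~(\ref{diff}) with
a varying $\Ge$ are of this form, with $\mu_1=x-b$, $\mu_2=y$, $E_1=-(b'+ab)$ and
$E_2=0$. A semiclassical force \cite{jpt,cjk}, which is of higher order in
gradients than (\ref{rate}), also enters as a term $E_i\propto v_w$.

We claim that no $|\mu_i|$ exceeds $\cE=\sum_i\int|E_i|dz$. This is a continuum
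form of the no-gain property of resistor networks, and we prove it by the level
set method \cite{talenti}. Choose a generic level $t$ with
$0<t<\sup_{i,z}\mu_i$. Integrate the $i$th equation over the set where $\mu_i>t$,
and sum over $i$. The right side is non-negative, because each pair contributes
only where one potential is above $t$ and the other is not. The drift term
vanishes on a finite interval and is negative on one that extends to $-\infty$.
The diffusion term leaves boundary values, and therefore
\begin{equation}
\sum_i\ \sum_{z:\,\mu_i(z)=t}k_iD_i\,\big(|\mu_i'|-|E_i|\big)\le0.
\end{equation}
The sum is not empty, so the level $t$ is crossed at some point where
$|\mu_i'|\le|E_i|$. The values which $\mu_i$ takes at such points form a set of
measure at most $\int|E_i|dz$. Almost every level is among them for some $i$,
which gives $\sup\mu_i\le\cE$. The same argument applies to $-\mu_i$.

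For $z>0$ the function $\cE e^{-v_wz/D}$, with $D=\max D_i$, is an upper solution
in all components, and its negative is a lower solution. If one of the $\mu_i$
biases the sphalerons as in (\ref{bar}), it follows that
\begin{equation}\label{general}
|n_B|\le\frac{3\Gs}{2T}\,\frac{\cE}{\cR+v_w^2/D}.
\end{equation}
For the rotating phase, with $\theta'$ continuous and $D=D_\ell$, we have
$\cE\le v_w\int|\theta''|dz+v_wa\int|\theta'|dz$, and hence
\begin{equation}\label{general2}
|n_B|\le\frac{3\Gs}{2T}\Big[\int|\theta'|dz
+\frac12\sqrt{\frac{D_\ell}{\cR}}\int|\theta''|dz\Big].
\end{equation}
This contains neither the wall velocity nor any of the rates
$\gamma_{ij},\gamma_i$.

For numerical estimates we take $\Gs=8.0\times10^{-7}T^4$ \cite{rate} and
$s=50\,T^3$, so that $3\Gs/(2Ts)=2.4\times10^{-8}$ and $\cR=9\times10^{-6}T$. We
use $k_\ell=2$ and $k_H=10$, appropriate to one Higgs doublet, light higgsinos and
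the quarks that follow them. The diffusion constants are $D_\ell=100/T$,
$\oD=80/T$ and $D_q=6/T$ \cite{cqrvw,jpt}, which gives $r=1/4$. For a monotonic
rotation (\ref{main}) becomes
\begin{equation}\label{number}
\Big|\frac{n_B}{s}\Big|\le2.4\times10^{-8}\,|\alpha|\,
\Big(0.84+19\sqrt{\Ge/T}\Big).
\end{equation}
The diffusion description requires $\Ge\lesssim1/D_\ell=10^{-2}T$. In this range
the observed value $n_B/s=8.7\times10^{-11}$ \cite{planck} needs
$|\alpha|\ge1.3\times10^{-3}$. The first entry of (\ref{main}) gives the further
condition $|\alpha|\Ge/T\ge3\times10^{-8}$.

As an example let $\Ge=10^{-3}T$ and $v_w=0.1$. In units of $10^{-3}T$,
\begin{equation}
\lambda_-=3.05,\quad\lambda_0=1.20,\quad\lambda_1=4.10,\quad
\sigma=2.47,\quad\lambda_+=3.70,\quad\nu=0.090,
\end{equation}
and $F_*=0.60$. The lowest order value is $9.1$, too large by a factor of $15$.
For the sinusoidal wall of \cite{mv}, with width $L=25/T$, the integral in
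(\ref{pinned}) has the magnitude
$|\alpha|\pi^2(1+e^{-\lambda_+L})/[2(\pi^2+\lambda_+^2L^2)]=0.955|\alpha|$. We
then find
\begin{equation}\label{example}
\Big|\frac{n_B}{s}\Big|=1.3\times10^{-8}\,|\alpha|.
\end{equation}
This is about twice the estimate of \cite{mv} and needs no light squarks. No other
wall shape or relaxation profile can increase it by more than $10\%$. For the same
wall $\int|\theta''|dz=\pi|\alpha|/L$, and (\ref{general2}) gives
$|n_B/s|\le5.1\times10^{-6}|\alpha|$ for arbitrary rates.

We now turn to the angle. The phase of $l'$ alone is not gauge invariant. In
(\ref{mix}) it must be taken in the gauge where the heavy neutral gauge field
vanishes. This means that $\sum_iQ_i|\phi_i|^2d\theta_i=0$ along the wall, where
$\theta_i$ are the phases of $\phi_i=(l',\delta',\od)$ and $Q_i=(1,-2,2)$ are
their charges.

Consider the parity breaking vacuum of \cite{kuchi} with the approximations of
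\cite{mv}. The gauge and bidoublet couplings are small, the mass term of $\delta'$
is neglected, and the soft parameter $M'^2$ is a perturbation, which we allow to be
complex. We first choose $l'$ real and write $n=l'^2$. The potential is
\begin{equation}\label{pot}
\begin{aligned}
V={}&(m_l^2+\xi)n+f^2n^2+(4f^2n-2\xi)|\delta'|^2+(M_2^2+2\xi)|\od|^2\\
&+\big[n(A\delta'+fM\,\od{}^{*})+M'^2\delta'\od+{\rm c.c.}\big],
\end{aligned}
\end{equation}
where $f$, $M$ and the soft trilinear coupling $A$ are real. The bidoublet VEVs
$\kappa_{1,2}$ enter through the $SU(2)_R$ $D$-term as
$\xi=g_R^2(\kappa_1^2-\kappa_2^2)/4$, which vanishes in the symmetric phase. The
remaining $D$-terms affect $\alpha$ only at fourth order in the gauge couplings.

For $M'^2=0$ the triplet VEVs are $\delta'=-nA/(4f^2n-2\xi)$ and
$\od=-nfM/(M_2^2+2\xi)$. Substituting them into (\ref{pot}) and minimizing, we
find that $n$ shifts by $-\xi Z/(2f^2)$, where
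\begin{equation}
Z=\frac{1+4f^2M^2n/M_2^4}{1-M^2/M_2^2}.
\end{equation}
To first order in $M'^2$, the stationarity conditions give the triplets the phases
\begin{equation}
\theta_\delta=\frac{fM\,{\rm Im}M'^2}{A(M_2^2+2\xi)},\qquad
\theta_{\bar\delta}=\frac{A\,{\rm Im}M'^2}{fM(4f^2n-2\xi)}.
\end{equation}
When $\xi$ is switched on, these change by
\begin{equation}
\Delta\theta_\delta=-\frac{2\xi fM\,{\rm Im}M'^2}{AM_2^4},\qquad
\Delta\theta_{\bar\delta}=\frac{\xi A(Z+1)\,{\rm Im}M'^2}{8f^5Mn^2}.
\end{equation}
The gauge rotation that restores $\sum_iQ_i|\phi_i|^2d\theta_i=0$ turns $l'$ by
\begin{equation}\label{alpha}
\alpha=\frac{2|\delta'|^2\Delta\theta_\delta-2|\od|^2\Delta\theta_{\bar\delta}}
{n+4|\delta'|^2+4|\od|^2}
=-\frac{\xi AM(Z+2)\,{\rm Im}M'^2}
{4f^3M_2^4\,(n+4|\delta'|^2+4|\od|^2)}.
\end{equation}
A complex soft parameter thus makes the phase rotate. In contrast with \cite{mv},
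no left-handed sneutrino VEV is needed.

The size of the rotation can be bounded for arbitrary complex couplings. Let
$\varphi$ be the displacement of the canonically normalized real heavy fields,
orthogonal to the gauge orbit. Let $\mathcal{M}^2$ be their mass matrix and
$m_S^2$ its smallest eigenvalue. We assume $m_S\gg T,1/L$ and a displacement that
is small compared with the heavy VEVs. The heavy fields then follow the light Higgs
field $h$, and at leading order the thermal terms shift them equally in both
phases. The relevant part of the potential is
\begin{equation}
V=\tfrac12\varphi^T\mathcal{M}^2\varphi+\tfrac12h^2\,w^T\varphi
+\tfrac14\lambda_Hh^4,
\end{equation}
with some coupling vector $w$. Its minimum is at
$\varphi=-\frac12h^2\mathcal{M}^{-2}w$. Thus $\theta\propto h^2$, so the rotation
is monotonic when $h$ is, and it vanishes in the symmetric phase as we assumed.

Eliminating $\varphi$ lowers the Higgs quartic coupling by
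$\Delta\lambda=\frac12w^T\mathcal{M}^{-2}w$. Stability requires
$\Delta\lambda\le\lambda_H$, so that $\Delta\lambda\lesssim1$ in a weakly coupled
theory. Since
$m_S^2|\varphi|^2\le\varphi^T\mathcal{M}^2\varphi=\frac12h^4\Delta\lambda$ and
$|\alpha||l'|\le|\varphi|/\sqrt2$, we obtain
\begin{equation}\label{abound}
|\alpha|\le\frac{h^2\sqrt{\Delta\lambda}}{2m_S|l'|}.
\end{equation}
With $h\le246$ GeV in the broken phase and $\Ge\le10^{-2}T$, Eqs.~(\ref{number})
and (\ref{abound}) show that the observed asymmetry requires
\begin{equation}\label{scale}
\sqrt{m_S|l'|}\lesssim5\,(\Delta\lambda)^{1/4}\ {\rm TeV}.
\end{equation}
If (\ref{general2}) is used instead, with the wall considered above, the limit is
$42\,(\Delta\lambda)^{1/4}$ TeV for arbitrary rates.

To summarize, we have calculated the baryon asymmetry due to a rotating sneutrino
phase in the SUSYLR to all orders in the mass insertion. With heavy squarks the
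sphalerons are driven by the lepton density, and the asymmetry is given by
(\ref{pinned}) when Higgs number relaxes rapidly behind the wall. Its exact
supremum over wall shapes and relaxation profiles is (\ref{main}). Together with
the bound on the angle, this confines the mechanism to a right-handed sector at the
TeV scale.

These results hold within the diffusion equations stated above, and the
semiclassical force is covered only by the weaker bound (\ref{general}). We have
assumed a strong first order transition and have not computed $\Ge$ from the
superpartner spectrum. Neutrino masses will restrict $\Ge$ severely unless their
different contributions cancel. The conditions found here are therefore necessary
for the mechanism, but we have not shown that a realistic spectrum satisfies them.

\newpage
\begin{thebibliography}{99}
\bibitem{krs} V.A. Kuzmin, V.A. Rubakov and M.E. Shaposhnikov,
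{\it Phys. Lett.} {\bf B155} (1985) 36.
\bibitem{rev} J. van de Vis, J. de Vries and M. Postma, arXiv:2508.09989.
\bibitem{klrs} K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov,
{\it Phys. Rev. Lett.} {\bf 77} (1996) 2887.
\bibitem{kuchi} R. Kuchimanchi and R.N. Mohapatra,
{\it Phys. Rev.} {\bf D48} (1993) 4352.
\bibitem{mv} T. Multam\"aki and I. Vilja, hep-ph/9810305.
\bibitem{mv2} T. Multam\"aki and I. Vilja, hep-ph/9804371.
\bibitem{cqrvw} M. Carena, M. Quir\'os, A. Riotto, I. Vilja and C.E.M. Wagner,
{\it Nucl. Phys.} {\bf B503} (1997) 387.
\bibitem{gs} G.F. Giudice and M. Shaposhnikov,
{\it Phys. Lett.} {\bf B326} (1994) 118.
\bibitem{kainu} K. Kainulainen, arXiv:2108.08336.
\bibitem{pvw} M. Postma, J. van de Vis and G. White, arXiv:2206.01120.
\bibitem{endo} M. Endo, Y. Mura and T. Tsuji, arXiv:2607.28321.
\bibitem{ning} K. Ning, arXiv:2611.38991.
\bibitem{analytic} G.A. White, {\it Phys. Rev.} {\bf D93} (2016) 043504;
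E. Fuchs, M. Losada, Y. Nir and Y. Viernik, arXiv:2007.06940.
\bibitem{spont} A.G. Cohen and D.B. Kaplan, {\it Phys. Lett.} {\bf B199} (1987) 251;
A.G. Cohen, D.B. Kaplan and A.E. Nelson, {\it Phys. Lett.} {\bf B263} (1991) 86;
V. Domcke, Y. Ema, K. Mukaida and M. Yamada, arXiv:2006.03148.
\bibitem{ckn} A.G. Cohen, D.B. Kaplan and A.E. Nelson,
{\it Phys. Lett.} {\bf B336} (1994) 41.
\bibitem{jpt} M. Joyce, T. Prokopec and N. Turok,
{\it Phys. Rev.} {\bf D53} (1996) 2930 and 2958.
\bibitem{lept} M. Joyce, T. Prokopec and N. Turok,
{\it Phys. Lett.} {\bf B338} (1994) 269;
J. de Vries, M. Postma and J. van de Vis, {\it JHEP} {\bf 04} (2019) 024.
\bibitem{hn} P. Huet and A.E. Nelson, {\it Phys. Rev.} {\bf D53} (1996) 4578.
\bibitem{cjk} J.M. Cline, M. Joyce and K. Kainulainen,
{\it JHEP} {\bf 07} (2000) 018.
\bibitem{lcr} C. Lee, V. Cirigliano and M.J. Ramsey-Musolf,
{\it Phys. Rev.} {\bf D71} (2005) 075010.
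\bibitem{pw} M.H. Protter and H.F. Weinberger,
{\it Maximum Principles in Differential Equations} (Prentice-Hall, 1967).
\bibitem{talenti} G. Talenti,
{\it Ann. Scuola Norm. Sup. Pisa} {\bf 3} (1976) 697.
\bibitem{rate} M. D'Onofrio, K. Rummukainen and A. Tranberg,
{\it Phys. Rev. Lett.} {\bf 113} (2014) 141602.
\bibitem{planck} Planck Collaboration,
{\it Astron. Astrophys.} {\bf 641} (2020) A6.
\end{thebibliography}

\end{document}
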